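\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cc}{\mathbf C}
\newcommand{\R}{\mathbb R}
\newcommand{\HN}{\mathcal H^{N-1}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convex partitions and isoperimetry outside convex sets]{Convex partitions and the equality case in the relative isoperimetric inequality outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fusco and Morini that, outside an arbitrary convex set with nonempty interior, only half balls attain equality in the relative isoperimetric inequality. We cut the competitor and the unit ball into matching pieces and add up the Wulff inequalities of the pieces.
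\end{abstract}

\maketitle

\section{Introduction}

The following sharp lower bound for the perimeter outside a convex obstacle is due to Choe, Ghomi and Ritor\'e \cite{cgr}. Throughout, $N\geq2$ and $\omega_N$ is the volume of the unit ball of $\R^N$.

\begin{theorem}[\cite{cgr}]\label{th:ineq}
If $\cc\subset\R^N$ is closed, convex and has nonempty interior, and $\Om\subset\R^N\setminus\cc$ has finite perimeter and $0<|\Om|<\infty$, then
\begin{equation}\label{iso}
P(\Om;\R^N\setminus\cc)\geq N\Big(\frac{\omega_N}{2}\Big)^{\frac1N}|\Om|^{\frac{N-1}{N}}\,.
\end{equation}
\end{theorem}

The extremal sets were identified in \cite{cgr} when $\pa\cc$ is of class $C^2$ and $\Om$ is bounded. Fusco and Morini \cite{FM} removed both restrictions, and it is their theorem that we prove here.

\begin{theorem}[The equality case, \cite{FM}]\label{th:main}
Let $\cc$ and $\Om$ be as in Theorem~\ref{th:ineq}. Equality holds in \eqref{iso} if and only if $\Om$ is a half ball supported on a facet of $\cc$.
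\end{theorem}

The conclusion means that, for some $x_0\in\pa\cc$, $r>0$ and some outer unit normal $e$ to $\cc$ at $x_0$, the set $\Om$ agrees up to a null set with $\{x:\,|x-x_0|<r,\ (x-x_0)\cdot e>0\}$, and the flat face of this half ball is contained in $\cc$. The assumption $0<|\Om|<\infty$ only excludes the empty set from the equality cases.

The proof in \cite{FM} goes through a family of obstacle problems outside neighborhoods of $\cc$. It uses the regularity theory of their minimizers, a weak form of Young's law, and a stability version of the total curvature estimate of \cite{cgr0}. A second approach is the ABP method, applied to \eqref{iso} by Liu, Wang and Weng \cite{LWW}. It was developed in \cite{FJM} and by Fusco, Julin, Morini and Pratelli \cite{FJMP}, who treat all contact angles and recover Theorem~\ref{th:main}. There one solves a Neumann problem on regular approximations of $\Om$ and $\cc$, shows that the solution is a viscosity supersolution up to the contact line, and estimates its subdifferentials. The equality case requires a finer approximation argument. Recently Anastasi, Julin and Morini \cite{AJM} shortened the ABP proof of the inequality and extended it to anisotropic energies, without addressing the equality case.

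Our proof uses no differential equation and no regularity theory, and it works with $\Om$ itself. Apart from basic facts on convex sets and sets of finite perimeter, it relies only on the classical Wulff theorem in $\R^N$. Theorem~\ref{th:ineq} is not assumed and is proved along the way.

To explain the idea, let $|\Om|=\omega_N/2$ and suppose that $\cc$ is a polyhedron. We assign each point of $\Om$ to the facet from whose hyperplane it has the largest signed distance. This cuts $\Om$ into pieces $\Om_p$, labelled by the outer normals $p$ of the facets, and the interface between $\Om_p$ and $\Om_q$ is orthogonal to $q-p$. We then cut the unit ball into convex pieces $W_p$ with $|W_p|=|\Om_p|$ and with interfaces in the same directions. The unused half of the volume goes into one more convex piece $K$, labelled by the vector $0$. When we add up the Wulff inequalities of the pairs $(\Om_p,W_p)$, the interfaces give a nonpositive contribution and we are left with
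\begin{equation}\label{key}
N|\Om|+\int_{\pa^*\Om\cap\cc}h_K(\nu_\cc)\,d\HN\leq P(\Om;\R^N\setminus\cc)\,.
\end{equation}
Here $h_K$ is the support function of $K$ and $\nu_\cc$ is the outer normal to $\cc$. Since $K$ fills half of the ball, $h_K\geq0$, and this is \eqref{iso}. Moreover, $h_K$ vanishes in at most one direction. In the equality case $\nu_\cc$ is therefore constant on the wet part $\pa^*\Om\cap\cc$, and one more application of the Wulff theorem concludes the proof.

Several ingredients have precedents. The idea of pairing the points of the ball with the \emph{normals} of the obstacle, rather than with its points, is taken from \cite{AJM}, where it serves to define the supporting functions in the ABP method. Convex partitions of the ball appear in \cite{FJM,FJMP} as subdifferentials of functions on finite subsets of $\pa\cc$. Cutting two sets by parallel hyperplanes into pieces of matching volumes goes back to Hadwiger and Ohmann \cite{HO}. Lemma~\ref{lm:cells} is the known existence of power diagrams with prescribed volumes, see \cite{AHA}, and the use of a truncated ball as a Wulff shape is Winterbottom's construction \cite{W}. What we add is the reduction to the Wulff inequality by matching partitions, and the extra piece $K$, which produces the remainder term in \eqref{key} and with it the rigidity.

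Section~\ref{sc:pre} recalls the classical facts that we use. Estimate \eqref{key} is proved for every convex obstacle in Section~\ref{sc:est}, and the two theorems are deduced from it in Section~\ref{sc:eq}.

\section{Preliminaries}\label{sc:pre}

We write $B$ for the closed unit ball centered at the origin. A \emph{convex body} is a compact convex set with nonempty interior. The \emph{support function} of a convex set $K$ is
$$
h_K(\nu):=\sup_{\xi\in K}\xi\cdot\nu\,.
$$
It is positively one-homogeneous, and it is $1$-Lipschitz if $K\subset B$.

For sets of finite perimeter we refer to \cite{AFP,maggi}. We denote by $\pa^*E$ the reduced boundary of $E$ and by $\nu_E$ its outer normal. Recall the following facts.
\begin{itemize}
\item[(a)] If $x\in\pa^*E$, then $(E-x)/r\to\{z:\,z\cdot\nu_E(x)<0\}$ in $L^1_{loc}$ as $r\to0^+$.
\item[(b)] At $\HN$-a.e.\ point outside $\pa^*E$, the density of $E$ is $0$ or $1$.
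\item[(c)] If $|E|<\infty$, the intersection of $E$ with a half space has finite perimeter.
\end{itemize}
Suppose that finitely many sets of finite perimeter partition $\R^N$ up to null sets. Their densities add up to $1$, so (a) and (b) give:
\begin{itemize}
\item[(d)] $\HN$-a.e.\ point of the reduced boundary of one of the sets lies on the reduced boundary of exactly one other, and there the two outer normals are opposite.
\end{itemize}

Given $\cc$ and $\Om$ as in Theorem~\ref{th:ineq}, we set
$$
\Sigma:=\pa^*\Om\setminus\cc\,,\qquad\Gamma:=\pa^*\Om\cap\cc\,,
$$
so that $P(\Om;\R^N\setminus\cc)=\HN(\Sigma)$, $\Gamma\subset\pa\cc$ and $\HN(\Gamma)<\infty$. A unit vector $n$ is an \emph{outer normal} to $\cc$ at $y\in\pa\cc$ if $(z-y)\cdot n\leq0$ for all $z\in\cc$. Since $\pa\cc$ is locally the graph of a convex function, the outer normal is unique at $\HN$-a.e.\ point of $\pa\cc$. Moreover,
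\begin{equation}\label{normal}
\nu_\cc(y):=-\nu_\Om(y)\quad\text{is an outer normal to $\cc$ at $y$, for every $y\in\Gamma$.}
\end{equation}
Otherwise $\cc$ would contain a ball lying in $\{z:\,(z-y)\cdot\nu_\Om(y)<0\}$. The convex hull of $y$ and this ball would be disjoint from $\Om$, contradicting (a).

Finally we state the Wulff theorem, see \cite{FoMu} or \cite[Theorem~1.1]{FMP}.

\begin{theorem}\label{th:wulff}
Let $W\subset\R^N$ be a convex body and $E$ a set of finite perimeter with $|E|=|W|$. Then
$$
N|E|\leq\int_{\pa^*E}h_W(\nu_E)\,d\HN\,,
$$
with equality if and only if $E$ is a translate of $W$ up to a null set.
\end{theorem}

The origin is usually required to lie in the interior of $W$. This is immaterial: since $\int_{\pa^*E}\nu_E\,d\HN=0$, the integral does not change when $W$ is translated.

\section{An estimate of the relative perimeter}\label{sc:est}

We begin with the partition of the ball. The lemma is known, see \cite{AHA}, and we include its short proof.

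\begin{lemma}\label{lm:cells}
Let $X\subset B$ be a finite set, and let $m_p$, $p\in X$, be positive numbers with sum $\omega_N$. There exist convex bodies $W_p\subset B$ such that $|W_p|=m_p$ and
\begin{equation}\label{sep}
h_{W_p}(q-p)+h_{W_q}(p-q)\leq0\qquad\text{for all }p,q\in X\,.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\R^X$ set
$$
G(a):=\int_B\max_{p\in X}(\xi\cdot p-a_p)\,d\xi+\sum_{p\in X}m_pa_p\,.
$$
The function $G$ is continuous and does not change if the same constant is added to all the $a_p$. When $\min_pa_p=0$ we have $G(a)\geq-\omega_N+\sum_pm_pa_p$. Hence $G$ has a minimum point $a\in\R^X$. Define the compact convex sets
$$
W_p:=\{\xi\in B:\ \xi\cdot p-a_p\geq\xi\cdot q-a_q\ \text{ for all }q\in X\}\,.
$$
Outside finitely many hyperplanes, each $\xi\in B$ lies in exactly one of them. Differentiating under the integral sign, we get $0=\pa G/\pa a_p=m_p-|W_p|$. Finally, by the definition of these sets, $h_{W_p}(q-p)\leq a_q-a_p$ and $h_{W_q}(p-q)\leq a_p-a_q$. Adding the two inequalities gives \eqref{sep}.
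\end{proof}

\begin{proposition}\label{prop:key}
Let $\cc$ and $\Om$ be as in Theorem~\ref{th:ineq}, with $|\Om|<\omega_N$. There exists a convex body $K\subset B$ such that $|K|=\omega_N-|\Om|$ and
\begin{equation}\label{key2}
N|\Om|+\int_\Gamma h_K(\nu_\cc)\,d\HN\leq\HN(\Sigma)\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose a dense sequence $\{y_j\}$ in $\pa\cc$ and an outer normal $n_j$ at each $y_j$. In the first two steps $k\geq1$ is fixed.

\smallskip
\noindent{\bf Step 1.} ({\it Cutting $\Om$}).
For each $p$ in the set $\{n_1,\dots,n_k\}$ define
$$
\ell_p(x):=x\cdot p-h_\cc(p)\,,\qquad
V_p:=\Big\{x\in\R^N:\ \ell_p(x)=\max_{j\leq k}\ell_{n_j}(x)\Big\}\,,\qquad
\Om_p:=\Om\cap V_p\,.
$$
The $V_p$ are closed convex polyhedra which cover $\R^N$ and overlap only in hyperplanes. Let $X$ be the set of those $p$ for which $|\Om_p|>0$. By (c), the sets $\Om_p$, $p\in X$, have finite perimeter. Together with $\R^N\setminus\Om$, they partition $\R^N$ up to null sets.

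By (d), $\HN$-a.e.\ $y\in\pa^*\Om$ lies in $\pa^*\Om_p$ for exactly one $p\in X$, and $\nu_{\Om_p}(y)=\nu_\Om(y)$. We call this vector $p_k(y)$ and note that $y\in V_{p_k(y)}$. Again by (d), $\pa^*\Om_p\setminus\pa^*\Om$ is, up to an $\HN$-null set, the disjoint union of the interfaces $\pa^*\Om_p\cap\pa^*\Om_q$, $q\in X\setminus\{p\}$. The sets $\Om_p$ and $\Om_q$ are contained in the opposite half spaces $\{\ell_q-\ell_p\leq0\}$ and $\{\ell_q-\ell_p\geq0\}$. Their interface thus lies in the hyperplane $\{\ell_q=\ell_p\}$, and (a) gives
\begin{equation}\label{interface}
\nu_{\Om_p}=-\nu_{\Om_q}=\frac{q-p}{|q-p|}\qquad\text{on }\pa^*\Om_p\cap\pa^*\Om_q\,.
\end{equation}

\smallskip
\noindent{\bf Step 2.} ({\it Adding up the Wulff inequalities}).
Apply Lemma~\ref{lm:cells} to the set $X\cup\{0\}$, with $m_p=|\Om_p|$ for $p\in X$ and $m_0=\omega_N-|\Om|$, and put $K_k:=W_0$. By \eqref{interface} and \eqref{sep},
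$$
h_{W_p}(\nu_{\Om_p})+h_{W_q}(\nu_{\Om_q})\leq0\qquad\text{on }\pa^*\Om_p\cap\pa^*\Om_q
$$
for distinct $p,q\in X$. Hence Theorem~\ref{th:wulff}, applied to each pair $(\Om_p,W_p)$, yields
$$
N|\Om|\leq\sum_{p\in X}\int_{\pa^*\Om_p}h_{W_p}(\nu_{\Om_p})\,d\HN
\leq\int_{\pa^*\Om}h_{W_{p_k(y)}}(\nu_\Om(y))\,d\HN(y)\,.
$$
On $\Sigma$ the last integrand is at most $1$, because $W_p\subset B$. On $\Gamma$ we have $\nu_\Om=-\nu_\cc$, and \eqref{sep} with $q=0$ gives, for every $p\in X$,
$$
h_{W_p}(-\nu_\cc)+h_{K_k}(\nu_\cc)\leq h_{W_p}(-p)+h_{K_k}(p)+2|\nu_\cc-p|\leq2|\nu_\cc-p|\,.
$$
Therefore
\begin{equation}\label{keyk}
N|\Om|+\int_\Gamma h_{K_k}(\nu_\cc)\,d\HN\leq\HN(\Sigma)+2\int_\Gamma|\nu_\cc-p_k|\,d\HN\,.
\end{equation}

\smallskip
\noindent{\bf Step 3.} ({\it Letting $k\to\infty$}).
Let $y\in\Gamma$ be a point at which the outer normal to $\cc$ is unique and all the $p_k(y)$ are defined. This holds for $\HN$-a.e.\ $y\in\Gamma$. Since $y\in V_{p_k(y)}$ and $\ell_{n_j}(y)=(y-y_j)\cdot n_j$, for every $z\in\cc$ we have
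$$
(z-y)\cdot p_k(y)\leq-\ell_{p_k(y)}(y)=\min_{j\leq k}\,(y_j-y)\cdot n_j\leq\min_{j\leq k}|y_j-y|\longrightarrow0\,.
$$
Thus every limit point of $\{p_k(y)\}$ is an outer normal to $\cc$ at $y$, and so $p_k(y)\to\nu_\cc(y)$. By dominated convergence, the last integral in \eqref{keyk} tends to $0$.

By Blaschke's selection theorem and the continuity of the volume \cite[Section~1.8]{S}, a subsequence of $\{K_k\}$ converges in the Hausdorff distance to a convex body $K\subset B$ with $|K|=\omega_N-|\Om|$. The support functions converge uniformly on the unit sphere along this subsequence, and \eqref{key2} follows from \eqref{keyk}.
\end{proof}

\section{The inequality and its equality case}\label{sc:eq}

\begin{proof}[Proof of Theorems~\ref{th:ineq} and~\ref{th:main}]
A half ball supported on a facet clearly gives equality in \eqref{iso}. For the other assertions we rescale $\Om$ and $\cc$ so that $|\Om|=\omega_N/2$. Then \eqref{iso} reads $\HN(\Sigma)\geq N|\Om|$.

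\smallskip
\noindent{\bf Step 1.} ({\it The inequality}).
Let $K$ be given by Proposition~\ref{prop:key}, so that $|K|=\omega_N/2$. For every unit vector $n$ we have $K\subset\{\xi\in B:\,\xi\cdot n\leq h_K(n)\}$. Comparing volumes, we see that $h_K(n)\geq0$, and that $h_K(n)=0$ only if $K=\{\xi\in B:\,\xi\cdot n\leq0\}$. In particular, $h_K$ vanishes at no more than one unit vector. Since $h_K\geq0$, \eqref{key2} implies \eqref{iso}.

\smallskip
\noindent{\bf Step 2.} ({\it The equality case}).
Assume that $\HN(\Sigma)=N|\Om|$. By \eqref{key2}, $h_K(\nu_\cc)=0$ $\HN$-a.e.\ on $\Gamma$. By Step 1 there is then a unit vector $e$ such that $\nu_\Om=-e$ $\HN$-a.e.\ on $\Gamma$. (If $\HN(\Gamma)=0$, any $e$ will do.) The half ball $W:=\{\xi\in B:\,\xi\cdot e\geq0\}$ satisfies $|W|=|\Om|$, $h_W(-e)=0$ and $h_W\leq1$ on unit vectors. Hence Theorem~\ref{th:wulff} gives
$$
N|\Om|\leq\int_{\pa^*\Om}h_W(\nu_\Om)\,d\HN=\int_\Sigma h_W(\nu_\Om)\,d\HN\leq\HN(\Sigma)=N|\Om|\,.
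$$
Both inequalities are therefore equalities. The first shows that $\Om=x_0+W$ up to a null set, for some $x_0\in\R^N$. The second shows that $h_W(\nu_\Om)=1$ $\HN$-a.e.\ on $\Sigma$. On the flat face of $x_0+W$ we have $h_W(\nu_\Om)=0$, so $\HN$-almost all of this face lies in $\cc$. As $\cc$ is closed, the whole face does. In particular $x_0\in\Gamma$, and by \eqref{normal} $e$ is an outer normal to $\cc$ at $x_0$. Thus $\Om$ is a half ball supported on a facet of $\cc$.
\end{proof}

\begin{remark}
The same argument applies to the capillary energies of \cite{FJMP,AJM}. Let $\lambda\in(-1,1)$, let $\Phi$ be a norm, and let $D$ be the convex body with $h_D=\Phi$. Set $D_n:=\{\xi\in D:\,\xi\cdot n\geq\lambda\Phi(n)\}$ and $\beta:=\min_{|n|=1}|D_n|$, and rescale so that $|\Om|=\beta$.

In Section~\ref{sc:est} we may cut $D$ instead of $B$. Then $\omega_N$ becomes $|D|$, $\HN(\Sigma)$ becomes $\int_\Sigma\Phi(\nu_\Om)\,d\HN$, and the bounds that used $|\xi|\leq1$ acquire the factor $\max_D|\xi|$. We obtain a convex body $K\subset D$ with $|K|=|D|-\beta\geq|D\setminus D_n|$ for every unit vector $n$. Hence $h_K(n)\geq\lambda\Phi(n)$. Equality forces $|D_n|=\beta$ and $K=\overline{D\setminus D_n}$, which determines $n$. It follows that
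$$
\int_\Sigma\Phi(\nu_\Om)\,d\HN-\lambda\int_\Gamma\Phi(\nu_\Om)\,d\HN\geq N\beta\,,
$$
which is the inequality of \cite{AJM}. If equality holds, then $\nu_\Om=-e$ $\HN$-a.e.\ on $\Gamma$ for some $e$ with $|D_e|=\beta$. Since $h_{D_e}\leq\Phi$ and $h_{D_e}(-e)=-\lambda\Phi(e)<\Phi(-e)$, Step 2 above with $W=D_e$ shows that $\Om$ is a translate of $D_e$ supported on a facet of $\cc$. For the Euclidean norm this is the rigidity statement of \cite{FJMP} for obstacles with nonempty interior.
\end{remark}

\end{document}
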